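# Polyhedral Surfaces with Prescribed Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the Euclidean or hyperbolic polyhedral metrics with a given discrete curvature on a triangulated surface form a cell, whenever such metrics exist. This settles part (a) of a problem posed by Luo in 2006. The proof rests on a rigidity theorem: a polyhedral metric is determined by its curvature and its shear, and the shears that occur with a given curvature form a star-shaped domain centered at Thurston's circle packing. We also show that part (b) of the problem, on spherical metrics, has a negative answer. It fails on a simplicial 2-sphere with 14 vertices, for curvatures that are positive and arbitrarily small.

**Contents**

1. Introduction
2. The Tangent Law and a Comparison Principle
3. Moduli Spaces of Euclidean and Hyperbolic Metrics
4. Moduli Spaces of Spherical Metrics, I, A Degenerate Triangulation
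5. Moduli Spaces of Spherical Metrics, II, Non-contractible Fibers
6. Applications and Some Open Problems

References

## §1. Introduction

The curvature of a polyhedral surface is far from determining its metric. This paper describes the freedom that remains. In the Euclidean and hyperbolic geometries, every polyhedral metric can be deformed canonically to a circle packing metric, with no cone angle changing and no triangle collapsing. In spherical geometry the space of metrics with given cone angles need not be contractible.

### 1.1. *The curvature map and the main results*

Let $(S,T)$ be a connected closed triangulated surface, and let $V,E,F$ be its sets of vertices, edges and triangles. We do not assume that $T$ is simplicial or that $S$ is orientable. For $K^2=\mathbf E^2,\mathbf H^2$ or $\mathbf S^2$, let $P_{K^2}(S,T)\subset\mathbf R^E$ be the open convex polytope of edge length functions that make every face a non-degenerate $K^2$ triangle. The *cone angle* $\Theta_v(l)$ of a metric $l$ is the sum of its inner angles at the vertex $v$. The *curvature map* is
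$$\Pi:P_{K^2}(S,T)\to\mathbf R^V,\qquad \Pi(l)(v)=2\pi-\Theta_v(l).$$

Luo singled out the following as probably the most interesting open problem in [Lu].

**Problem** ([Lu], problem 5.1 and §10.1). *Let $p\in\mathbf R^V$ be such that $\Pi^{-1}(p)\ne\emptyset$.*

*(a) For $K^2=\mathbf E^2$ or $\mathbf H^2$, is $\Pi^{-1}(p)$ diffeomorphic to $\mathbf R^{|E|-|V|}$?*

*(b) For $K^2=\mathbf S^2$, is $\Pi^{-1}(p)$ diffeomorphic to $\mathbf R^{|E|-|V|+\mu}$, where $\mu$ accounts for conformal automorphisms?*

For the dimension in (a) to be right, Euclidean metrics must be taken up to scaling. We therefore put
$$M=P_{\mathbf H^2}(S,T)\qquad\text{or}\qquad M=\Big\{l\in P_{\mathbf E^2}(S,T)\ \Big|\ \sum_{e\in E}l(e)=1\Big\}.$$

**Theorem 1.1.** *In the Euclidean and hyperbolic geometries, $\Pi:M\to\Pi(M)$ is a trivial smooth fiber bundle with fiber $\mathbf R^{|E|-|V|}$. In particular, part (a) has an affirmative answer for every triangulation and every curvature.*

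The theorem comes from explicit coordinates on the fibers. For $\rho\in\mathbf R^V$ define $\hat\rho\in\mathbf R^E$ by $\hat\rho(vv')=\rho(v)+\rho(v')$. The circle packing metrics are the $\hat\rho$ with $\rho>0$. Let
$$\sigma:\mathbf R^E\to G=\mathbf R^E/\{\hat\rho\mid\rho\in\mathbf R^V\}$$
be the quotient map. We call $\sigma(l)$ the *shear* of $l$. Geometrically, the inscribed circles of the two triangles at an edge touch it at two points, and $\sigma(l)$ records the displacement between these points along every edge.

**Theorem 1.2.** *In the Euclidean and hyperbolic geometries the following hold.*

*(a) A metric in $M$ is determined by its curvature and its shear. The map $(\Pi,\sigma)$ is a real analytic diffeomorphism of $M$ onto an open subset of $\Pi(M)\times G$.*

*(b) For each $p\in\Pi(M)$, the open set $\sigma(M\cap\Pi^{-1}(p))\subset G$ contains $0$ and is star-shaped with respect to $0$.*

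The case of zero shear is Thurston's existence and uniqueness theorem for tangential circle packings [Th].

For part (b) of the problem, the most favorable setting would seem to be positive curvature on the 2-sphere. There a spherical cone metric with at least three cone points is unique in its conformal class [LT]. The answer is negative even in this setting.

**Theorem 1.3.** *There is a simplicial triangulation $T$ of the 2-sphere with 14 vertices with the following property. For every $\delta>0$ there is $p\in(0,\delta)^V$ such that $\Pi^{-1}(p)\subset P_{\mathbf S^2}(\mathbf S^2,T)$ is a non-empty smooth manifold of dimension $|E|-|V|$ that is not contractible. There is also such a $p$ in $(-\delta,0)^V$.*

### 1.2. *The methods and earlier work*

As observed in [Lu], the work of Rivin [Ri] and Leibon [Le] shows that the Euclidean and hyperbolic fibers are manifolds and that their Delaunay parts are cells.

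The other evidence concerns $p=0$, where the problem is closely tied to spaces of geodesic triangulations of a fixed smooth surface. These spaces are cells for convex polygons, by Bloch, Connelly and Henderson [BCH]. They are homotopy equivalent to a torus for flat tori ([EL], [LWZ2]). For closed orientable surfaces of negative curvature they are contractible [LWZ1], and in fact cells [LRWZ]. To our knowledge, for general $p$ even the connectedness of the fibers in part (a) was unknown.

On the round sphere, the case $p=0$ is Cairns' conjecture [Ca], a proof of which is claimed in the preprint [Ce]. We neither use nor prove that case. Theorem 1.3 shows that it cannot extend to a neighborhood of $p=0$.

We do not use a variational principle. Uniqueness in theorem 1.2 comes from Thurston's monotonicity argument for circle packings, applied to the deformations $l\mapsto l+\hat\rho$ of an arbitrary metric. The Jacobian matrix of these deformations is not symmetric. In the Euclidean case it is the transpose of the Laplacian with Floater's mean value weights [Fl].

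Shears of hyperbolic cone metrics were studied by Chen and Zhong [CZ]. They use shears and radii as coordinates and deform a metric to a circle packing with the radii fixed, so that the cone angles vary. The key point here is that the shear can be reduced with the *cone angles* fixed. One shrinks $l$ to $tl$ and restores the curvature by adding some $\hat\rho$. A comparison principle forces $\rho\ge0$, and adding such a $\hat\rho$ can only improve the triangle inequalities.

Theorem 1.3 is proved by Morse theory at a corner of the space of spherical metrics. The critical point is a degenerate triangulation containing a twisted band, modeled on Schönhardt's polyhedron. Obstructions to moving the vertices of a spherical triangulation along meridians were studied in [AH] and [EH]. In our configuration there is a first order obstruction to lowering the vertices even when their longitudes may change.

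### 1.3. *An example*

Suppose $T$ has one vertex and the geometry is hyperbolic. Prescribing the curvature then means prescribing the area. Replacing $l$ by $tl$, with $0\le t<1$, lowers the area. Adding a constant $2\rho$ to all lengths raises it monotonically toward $\pi|F|$. So exactly one $\rho_t>0$ restores the area, and $tl+2\rho_t$ contracts the fiber to the equilateral metric. Sections 2 and 3 carry this out for any number of vertices.

### 1.4. *Surfaces with boundary*

Theorems 1.1 and 1.2, and their proofs, hold unchanged for compact triangulated surfaces with boundary, provided the angle sums $\Theta_v$ are prescribed at the boundary vertices as well.

### 1.5. *Organization*

The comparison principle is proved in §2, and theorems 1.1 and 1.2 in §3. We construct the degenerate triangulation in §4 and deduce theorem 1.3 in §5. These two sections are independent of §§2–3. Consequences and questions are collected in §6.

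## §2. The Tangent Law and a Comparison Principle

In §§2–3 the geometry is Euclidean or hyperbolic, and $\operatorname{sn}x$ means $x$ or $\sinh x$ accordingly.

### 2.1. *Triangles in the radius parametrization*

Let $\{i,j,k\}=\{1,2,3\}$. Write the edge lengths of a triangle as $l_i=r_j+r_k$, so that the triangle inequalities become $r_1,r_2,r_3>0$. Put $r=r_1+r_2+r_3$ and let $\theta_i$ be the angle facing $l_i$. We use the tangent law
$$\tan^2\frac{\theta_i}{2}=\frac{\operatorname{sn}r_j\,\operatorname{sn}r_k}{\operatorname{sn}r_i\,\operatorname{sn}r},\tag{2.1}$$
and, for hyperbolic triangles, L'Huilier's formula
$$\tan^2\frac{\pi-\theta_1-\theta_2-\theta_3}{4}=\tanh\frac r2\,\tanh\frac{r_1}2\,\tanh\frac{r_2}2\,\tanh\frac{r_3}2 .\tag{2.2}$$

**Lemma 2.1.** *(a) $\partial\theta_i/\partial r_j>0$ for $i\ne j$.*

*(b) For hyperbolic triangles, $\partial(\theta_1+\theta_2+\theta_3)/\partial r_j<0$, and $\theta_1+\theta_2+\theta_3\to\pi$ if some $r_j\to0$.*

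*(c) Multiplying all edge lengths by $t\in(0,1]$ does not decrease any angle.*

*(d) $\tan^2(\theta_i/2)\le\operatorname{sn}r_j/\operatorname{sn}r_i$. For hyperbolic triangles also $\tan^2(\theta_i/2)\le1/(2\sinh r_i)$.*

**Proof.** Part (a) follows from (2.1), because $\operatorname{sn}'/\operatorname{sn}$ is strictly decreasing and $r_j<r$. Part (b) follows from (2.2).

Part (c) is clear for Euclidean triangles. For hyperbolic ones, the function $u(x)=x\coth x$ is increasing and convex on $[0,\infty)$. Hence
$$u(r_j)+u(r_k)\le u(0)+u(r_j+r_k)<u(r_i)+u(r).$$
This says that the logarithmic derivative of (2.1) under scaling is negative.

Part (d) follows from (2.1), using $r_k<r$ and $\sinh r\ge2\sinh r_j\sinh r_k$. QED

### 2.2. *The comparison principle*

Let $c$ be a corner of a triangle of $T$, adjacent to the edges $e',e''$ and facing $e$. Define a linear function on $\mathbf R^E$ by
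$$r_c(l)=\tfrac12\big(l(e')+l(e'')-l(e)\big).$$
In both geometries the space of metrics is the convex cone $P=\{l\mid r_c(l)>0\text{ for all }c\}$. If $c$ is a corner at $v$, then
$$r_c(\hat\rho)=\rho(v).\tag{2.3}$$
In particular $\rho\mapsto\hat\rho$ is injective, and $\dim G=|E|-|V|$.

**Lemma 2.2.** *Let $\rho\in\mathbf R^V$ and $I=\{v\mid\rho(v)>0\}$. Suppose $I\neq\emptyset$, and in the Euclidean case suppose also $I\ne V$. Then at every point of $P$,*
$$\sum_{v\in I}d\Theta_v(\hat\rho)<0.$$

**Proof.** Take a triangle. Let $\rho_1,\rho_2,\rho_3$ be the values of $\rho$ at its corners and let $J=\{i\mid\rho_i>0\}$. By (2.3), its contribution to the sum is
$$\sum_{j\in J}\rho_j\Big(\frac{\partial(\theta_1+\theta_2+\theta_3)}{\partial r_j}-\sum_{i\notin J}\frac{\partial\theta_i}{\partial r_j}\Big)+\sum_{j\notin J}\rho_j\sum_{i\in J}\frac{\partial\theta_i}{\partial r_j}.$$
By lemma 2.1(a),(b), every term is non-positive. The contribution is negative if $|J|=1$ or $2$, and in the hyperbolic case also if $|J|=3$. Since $S$ is connected, the hypothesis on $I$ provides such a triangle. QED

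**Corollary 2.3.** *Suppose $l$ and $l'=l+\hat\rho$ lie in $P$ and $\Theta_v(l')\le\Theta_v(l)$ for all $v$. In the Euclidean case suppose also $\sum_e l'(e)\ge\sum_e l(e)$. Then $\rho\ge0$.*

**Proof.** Let $I=\{v\mid\rho(v)<0\}$. In the Euclidean case $I\ne V$, by the assumption on total lengths. If $I\ne\emptyset$, apply lemma 2.2 to $-\rho$ along the segment from $l$ to $l'$. It gives $\sum_{v\in I}\Theta_v(l')>\sum_{v\in I}\Theta_v(l)$, a contradiction. QED

## §3. Moduli Spaces of Euclidean and Hyperbolic Metrics

We work with $\Theta=2\pi-\Pi$. For $I\subset V$, let $F_I$ be the set of triangles with a vertex in $I$. Consider the inequalities
$$\sum_{v\in I}\theta_v<\pi|F_I|.\tag{3.1}$$
In the hyperbolic case, let $\mathcal A$ be the set of $\theta\in\mathbf R^V_{>0}$ satisfying (3.1) for all $I\ne\emptyset$. In the Euclidean case, define $\mathcal A$ in the same way but with equality for $I=V$. This convex set is Thurston's polytope ([Th], [CV]).

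The angle sum of a triangle is $\pi$ in the Euclidean case and less than $\pi$ in the hyperbolic case. If $\emptyset\neq I\ne V$, some triangle of $F_I$ has a vertex outside $I$. Hence $\Theta(M)\subset\mathcal A$. Put
$$\Xi=(\Theta,\sigma):M\to\mathcal A\times G,\qquad\Omega=\Xi(M).$$

### 3.1. *Degenerations of metrics with bounded shear*

**Lemma 3.1.** *Let $l_n\in M$ satisfy $\Theta(l_n)\to\theta\in\mathcal A$.*

*(a) If $\sigma(l_n)$ is bounded, then $l_n$ is bounded.*

*(b) If $\sigma(l_n)\to0$, then a subsequence of $l_n$ converges in $M$.*

**Proof.** Write $l_n=\hat\rho_n+b_n$, with $b_n$ orthogonal to $\ker\sigma$. For a corner $c$ at $v$ we have
$$0<r_c(l_n)=\rho_n(v)+r_c(b_n).$$

(a) In the Euclidean case $M$ is bounded. In the hyperbolic case, $b_n$ is bounded, so $\rho_n$ is bounded below. Suppose $\rho_n(v)\to\infty$ along a subsequence. Then every angle at $v$ tends to $0$ by lemma 2.1(d), contrary to $\theta_v>0$.

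(b) Now $b_n\to0$, and by (a) we may assume $\rho_n\to\rho\ge0$. We must show that $I=\{v\mid\rho(v)=0\}$ is empty. In the Euclidean case the normalization gives $I\ne V$.

Consider a triangle in $F_I$. Its angle sum tends to $\pi$, by lemma 2.1(b). Its angles at vertices outside $I$ tend to $0$, by lemma 2.1(d). Therefore $\sum_{v\in I}\theta_v=\pi|F_I|$. By (3.1), $I=\emptyset$. QED

### 3.2. *A proof of theorem 1.2(a)*

If $\Xi(l)=\Xi(l')$, then $l'=l+\hat\rho$ for some $\rho$. Corollary 2.3, applied in both directions, gives $\rho=0$. So $\Xi$ is injective.

A vector in the kernel of $d\Xi$ has the form $\hat\rho$ with $d\Theta(\hat\rho)=0$. In the Euclidean case it also satisfies $\sum_e\hat\rho(e)=0$, so neither $\rho$ nor $-\rho$ is positive everywhere. Lemma 2.2 applied to $\pm\rho$ gives $\rho=0$. The manifolds $M$ and $\mathcal A\times G$ have the same dimension. Hence $\Omega$ is open and $\Xi:M\to\Omega$ is a real analytic diffeomorphism.

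Finally, the set $\{\theta\in\mathcal A\mid(\theta,0)\in\Omega\}$ is open and non-empty, and it is closed in $\mathcal A$ by lemma 3.1(b). So it equals $\mathcal A$, and $\Theta(M)=\mathcal A$. QED

### 3.3. *A proof of theorem 1.2(b)*

Let $l\in M$ and $\Xi(l)=(\theta,y)$. The set $J=\{t\in[0,1]\mid(\theta,ty)\in\Omega\}$ is open in $[0,1]$ and contains $0$ and $1$. For $t\in J$ put $l_t=\Xi^{-1}(\theta,ty)$.

Let $t\in J$ be positive. The metrics $l_t$ and $tl$ have the same shear, so $l_t=tl+\hat\rho_t$ for some $\rho_t$. By lemma 2.1(c),
$$\Theta_v(l_t)=\Theta_v(l)\le\Theta_v(tl)\quad\text{for all }v.$$
In the Euclidean case the total lengths of $l_t$ and $tl$ are $1$ and $t$. So corollary 2.3 gives $\rho_t\ge0$ in both geometries. By (2.3),
$$r_c(l_t)\ge t\,r_c(l)\quad\text{for every corner }c.\tag{3.2}$$

Now suppose $t_n\in J$ and $t_n\to t>0$. The metrics $l_{t_n}$ are bounded by lemma 3.1(a). By (3.2), any limit point of them lies in $M$. Its image under $\Xi$ is $(\theta,ty)$, so $t\in J$. Thus $J$ is closed, and $J=[0,1]$. QED

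### 3.4. *A proof of theorem 1.1*

Fix a Euclidean norm on $G$. Choose a smooth function $f\ge1$ on $\Omega$ that is at least the reciprocal of the distance to $(\mathcal A\times G)-\Omega$. By theorem 1.2(b) we can define a smooth map
$$\Omega\to\mathcal A\times G,\qquad(\theta,y)\mapsto\Big(\theta,\ y\int_0^1f(\theta,ty)\,dt\Big).\tag{3.3}$$

Fix $\theta$ and a unit vector $u\in G$. The set of $s\geq0$ with $(\theta,su)\in\Omega$ is an interval $[0,s_0)$, where $s_0\le\infty$. On it, (3.3) sends $su$ to $u\int_0^sf(\theta,s'u)\,ds'$. This integral has positive derivative in $s$. It diverges as $s\to s_0$, because $f(\theta,su)\ge\max\{1,1/(s_0-s)\}$. So (3.3) is bijective.

Its derivative in $y$ is a positive scalar at $y=0$. At $y\ne0$ it acts by positive scalars on $\mathbf Ry$ and on $G/\mathbf Ry$. Hence (3.3) is a diffeomorphism. Composing it with $\Xi$ gives a diffeomorphism $M\to\mathcal A\times G$ whose first component is $\Theta$. QED

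## §4. Moduli Spaces of Spherical Metrics, I, A Degenerate Triangulation

We construct a geodesic triangulation of the round sphere in which seven triangles are flat. A positively weighted sum of the heights of its vertices increases, to first order, under every motion that opens these triangles.

### 4.1. *Seven lines in the plane*

Identify $\mathbf R^2$ with $\mathbf C$. The *foot* of a line is its point nearest to $0$. Let $\zeta$ be the unit complex number of argument $70^\circ$, and put
$$a_3=1,\qquad a_4=4\zeta,\qquad a_5=16\zeta^2,\qquad a_1=64\zeta^3 .$$
The triangles $0a_3a_4$, $0a_4a_5$, $0a_5a_1$ are similar. Since $4\cos70^\circ>1$, the angle at the second vertex of each lies between $90^\circ$ and $110^\circ$. The triangle $0a_1a_3$ has angle $150^\circ$ at $0$. It follows that $a_3a_4a_5a_1$ is a convex quadrilateral with $0$ in its interior, and that the foot $c$ of the line $a_1a_3$ lies strictly between $a_1$ and $a_3$.

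Choose $a_2$ outside the quadrilateral and very close to the midpoint of $c$ and $a_3$. Then $a_1a_2a_3a_4a_5$ is a convex pentagon. For $i=1,\dots,5$, with indices mod 5, let $L_i$ be the line oriented from $a_i$ to $a_{i+1}$. The foot of $L_1$ lies between $a_1$ and $a_2$. For $i\ne1$, the foot of $L_i$ precedes $a_i$.

Choose points $b_i\in L_i$ preceding $a_i$ as follows. For $i=2,4,5$, let $b_i$ be the foot of $L_i$. Take $b_1$ very close to $a_1$, and then take $b_3$ very close to $a_3$.

Let $L_6$ be the line from $a_1$ to $a_3$, and $L_7$ the line from $b_1$ to $b_3$. Since $L_7$ is close to $L_6$, its foot $d$ lies between $b_1$ and $b_3$, and it separates $b_2$ from $0$. The directions of $L_6$ and $L_7$ lie strictly between those of $L_1$ and $L_2$. All seven lines have $0$ on their left.

### 4.2. *The triangulation*

For $w\in\mathbf R^2$ put $[w]=(w,-1)/\sqrt{1+|w|^2}\in\mathbf S^2$. The maps $w\mapsto[w]$ and $w\mapsto-[w]$ are charts of the southern and northern hemispheres. The images of a line in the two charts lie on one great circle. The 14 vertices are
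$$A_i=[a_i],\quad C=[c],\quad O=[0],\qquad B_i=-[b_i],\quad D=-[d],\quad N=-[0].$$
The 24 triangles of $T$ are:

- the flat triangles $t_i=A_iA_{i+1}B_i$ $(1\le i\le5)$, $t_6=A_1CA_3$ and $t_7=B_1DB_3$;
- the triangles $A_{i+1}B_iB_{i+1}$ $(1\le i\le5)$;
- the southern triangles $A_1A_2C$, $A_2A_3C$, $OA_1A_3$, $OA_3A_4$, $OA_4A_5$, $OA_5A_1$;
- the northern triangles $B_1B_2B_3$, $NB_1D$, $NDB_3$, $NB_3B_4$, $NB_4B_5$, $NB_5B_1$.

Combinatorially, $T$ is a pentagonal antiprism with both pentagons triangulated. It is a simplicial 2-sphere with 36 edges. In each $t_j$, the second vertex listed lies in the interior of the short arc joining the other two.

The other 17 triangles are non-degenerate and tile the sphere. To see this, consider the five sectors with apex $a_{i+1}$ bounded by the forward rays of $L_i$ and $L_{i+1}$. They tile the complement of the pentagon $a_1\cdots a_5$, and so do the five opposite sectors. The triangle $A_{i+1}B_iB_{i+1}$ consists of the forward sector in the southern chart, together with the opposite sector minus the triangle $a_{i+1}b_ib_{i+1}$ in the northern chart. What remains is the pentagon $a_1\cdots a_5$ in the south and the pentagon $b_1\cdots b_5$ in the north. These are tiled by the last two groups of triangles. For the north, note that the arguments of $b_3,b_4,b_5,b_1$ are respectively near $0^\circ$, in $(50^\circ,70^\circ)$, in $(120^\circ,140^\circ)$ and near $210^\circ$.

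Thus every edge has length in $(0,\pi)$, and the angles at each vertex add up to $2\pi$ if each $t_j$ is given the angles $0,\pi,0$. Orient $T$ so that the 17 non-degenerate triangles are positively oriented.

### 4.3. *A critical point of the weighted height*

Let $W=V-\{N,O\}$, and let $x^0\in(\mathbf S^2)^W$ be the configuration above. Let $X$ be a small neighborhood of $x^0$ in the 23-dimensional manifold of configurations $x=(x_v)_{v\in W}$ in which $A_1$ stays on its meridian. Let $z_v(x)$ be the third coordinate of $x_v$. Let $s_j(x)$ be the determinant of the three vertices of $t_j$, taken in positive order.

**Proposition 4.1.** *(a) The differentials $ds_1,\dots,ds_7$ are independent at $x^0$. Hence $\Sigma=\{s_1=\dots=s_7=0\}$ is a submanifold of $X$.*

*(b) There are numbers $k^0_v>0$ $(v\in W)$ and $\mu_j>0$ such that $U=\sum_{v\in W}k_v^0z_v$ satisfies $dU=\sum_j\mu_j\,ds_j$ at $x^0$.*

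*(c) The Hessian $H$ of $U|_\Sigma$ at $x^0$ is non-degenerate and indefinite on the subspace $T_{x^0}\Sigma\cap\bigcap_v\ker dz_v$.*

**Proof.** We use the twelve planar points $w=a_i,b_i,c,d$ as coordinates. Let $\nu_j$ be the unit normal of $L_j$ pointing away from $0$. For $w\in L_j$, let $\tau_j(w)$ be the signed distance along $L_j$ from the foot to $w$. The function $s_j$ is a non-vanishing multiple of the signed area of three planar points, which at $x^0$ are distinct points of $L_j$. Hence
$$ds_j=\sum_wf_j(w)\langle\nu_j,dw\rangle,\qquad\sum_wf_j(w)=\sum_wf_j(w)\tau_j(w)=0,\tag{4.1}$$
where the three coefficients $f_j(w)$ are non-zero and alternate in sign along $L_j$.

The triangle $t_j$ becomes positively oriented when its middle vertex moves away from the neighboring triangle across its long edge. That is, $a_{i+1}$ must move to the left of $L_i$, $c$ to the right of $L_6$, and $d$ to the left of $L_7$. So the signs of $f_j$, in the order of the points along $L_j$, are $(-,+,-)$ for $j\le6$ and $(+,-,+)$ for $j=7$.

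(a) Each of $b_2,b_4,b_5,c,d$ occurs in only one $ds_j$. So a linear relation can involve only $ds_1$ and $ds_3$. Of these two, only the first involves $b_1$ and only the second involves $b_3$.

(b) Put $m_j(w)=\mu_jf_j(w)\tau_j(w)$, so that $\sum_wm_j(w)=0$. By the signs of $f_j$ and the positions of the feet, we can choose $\mu_1=1$ and positive $\mu_2,\dots,\mu_7$ giving the following values.

| line | points, in order | values of $m_j$ |
|---|---|---|
| $L_1$ | $b_1,\ a_1,\ a_2$ | $\alpha+\beta,\ \ -\alpha,\ \ -\beta$ |
| $L_2$ | $b_2,\ a_2,\ a_3$ | $0,\ \ \beta,\ \ -\beta$ |
| $L_3$ | $b_3,\ a_3,\ a_4$ | $-\alpha-\beta,\ \ \alpha+\beta+\gamma,\ \ -\gamma$ |
| $L_4$ | $b_4,\ a_4,\ a_5$ | $0,\ \ \gamma,\ \ -\gamma$ |
| $L_5$ | $b_5,\ a_5,\ a_1$ | $0,\ \ \gamma,\ \ -\gamma$ |
| $L_6$ | $a_1,\ c,\ a_3$ | $\alpha+\gamma,\ \ 0,\ \ -\alpha-\gamma$ |
| $L_7$ | $b_1,\ d,\ b_3$ | $-\alpha-\beta,\ \ 0,\ \ \alpha+\beta$ |

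The first row defines $\alpha,\beta>0$. The third row defines $\mu_3$ and $\gamma>0$. Each remaining row defines its $\mu_j$. By (4.1), writing $\tau=\tau_3$,
$$\frac{\gamma}{\alpha+\beta}=\frac{(\tau(a_3)-\tau(b_3))\,\tau(a_4)}{(\tau(a_4)-\tau(a_3))\,\tau(b_3)} .$$
So $\gamma\to0$ as $b_3\to a_3$, while $\alpha$ and $\beta$ do not depend on $b_3$.

Write $\sum_j\mu_jds_j=\sum_w\langle \mathbf f(w),dw\rangle$, where $\mathbf f(w)=\sum_j\mu_jf_j(w)\nu_j$. The table shows that
$$\langle \mathbf f(w),iw\rangle=-\sum_jm_j(w)=0$$
at all twelve points. Thus $\mathbf f(w)$ is a real multiple of $w$.

At the five points that are feet, this multiple has the sign of $f_j(w)$. It is positive at $c$ and negative at $b_2,b_4,b_5,d$.

At the other seven points, let $\varphi_j=\arg(w/\nu_j)\in(-\pi/2,\pi/2)$, which has the sign of $\tau_j(w)$. Then $\langle \mathbf f(w),w\rangle=\sum_jm_j(w)\cot\varphi_j$. The order of the directions of the lines gives the following.

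| $w$ | angles | $\langle \mathbf f(w),w\rangle$ |
|---|---|---|
| $a_2$ | $0<\varphi_2<\varphi_1$ | $\beta(\cot\varphi_2-\cot\varphi_1)>0$ |
| $a_3$ | $0<\varphi_3<\varphi_2<\varphi_6$ | $\beta(\cot\varphi_3-\cot\varphi_2)+(\alpha+\gamma)(\cot\varphi_3-\cot\varphi_6)>0$ |
| $a_4$ | $0<\varphi_4<\varphi_3$ | $\gamma(\cot\varphi_4-\cot\varphi_3)>0$ |
| $a_5$ | $0<\varphi_5<\varphi_4$ | $\gamma(\cot\varphi_5-\cot\varphi_4)>0$ |
| $b_1$ | $\varphi_7<\varphi_1<0$ | $(\alpha+\beta)(\cot\varphi_1-\cot\varphi_7)<0$ |
| $b_3$ | $0<\varphi_3<\varphi_7$ | $(\alpha+\beta)(\cot\varphi_7-\cot\varphi_3)<0$ |
| $a_1$ | $\varphi_6<\varphi_1<0<\varphi_5$ | $\alpha(\cot\varphi_6-\cot\varphi_1)+\gamma(\cot\varphi_6-\cot\varphi_5)$ |

The last entry is positive once $b_3$ is close enough to $a_3$. So $\mathbf f(w)$ is a positive multiple of $w$ at the southern vertices and a negative multiple at the northern ones. On the other hand,
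$$dz_v=\pm(1+|w|^2)^{-3/2}\langle w,dw\rangle,$$
with the plus sign in the south and the minus sign in the north. This proves (b).

(c) A tangent vector to $X$ annihilated by all $dz_v$ has the form $dw=\omega(w)\,iw$, with $\omega$ real and $\omega(a_1)=0$. It is tangent to $\Sigma$ exactly when $\sum_wm_j(w)\omega(w)=0$ for all $j$. Rows $6,5,4,2,1,7$ of the first table give in turn $\omega=0$ at $a_3,a_5,a_4,a_2,b_1,b_3$.

So the subspace in (c) is the tangent space of the five-parameter family in which $b_2,b_4,b_5,c,d$ slide along their lines. This family lies in $\Sigma$. On it, $U$ is a sum of five functions of one variable each. The one belonging to $c$ has a non-degenerate minimum at the foot, and the other four have non-degenerate maxima. QED

## §5. Moduli Spaces of Spherical Metrics, II, Non-contractible Fibers

In this section $P=P_{\mathbf S^2}(\mathbf S^2,T)$, where $T$ is the triangulation of §4.

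### 5.1. *Regular values of the curvature map*

**Lemma 5.1.** *The map $\Pi:P\to\mathbf R^V$ is a submersion at every metric with no cone angle in $2\pi\mathbf Z$.*

**Proof.** Let a spherical triangle have vertices $x_i\in\mathbf S^2$. Let $n_i$ be the inward unit normal to the plane of the edge facing $x_i$. The derivative cosine law ([Lu], §3.1) can be written as
$$\frac{\partial\theta_i}{\partial l_j}=\frac{\langle n_i,n_j\rangle}{\langle n_i,x_i\rangle}.$$
Given numbers $f_i$, the vector $\xi=\sum_if_in_i/\langle n_i,x_i\rangle$ therefore satisfies
$$\langle\xi,x_i\rangle=f_i,\qquad\sum_if_i\,d\theta_i=\sum_j\langle\xi,n_j\rangle\,dl_j .$$

Suppose $\sum_vf_v\,d\Theta_v=0$, and form $\xi$ for each triangle. Lay two adjacent triangles side by side in $\mathbf S^2$. Their vectors $\xi,\xi'$ have the same inner products with the end points of the common edge $e$. They also have the same inner product with its normal, because the coefficient of $dl(e)$ vanishes. So $\xi=\xi'$.

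Going around a vertex, we find that $\xi$ is invariant under the rotation about that vertex through the cone angle. This rotation is non-trivial. Hence $\xi$ is parallel to all three vertices of its triangle, so $\xi=0$ and $f=0$. QED

### 5.2. *Critical points at a corner*

By a *corner chart* we mean a manifold $Y$, smooth functions $s_1,\dots,s_7$ on it with independent differentials, a continuous map $L:Y\to\mathbf R^E$ and a smooth map $\Phi:Y\to\mathbf R^V$, such that:

- $L$ maps $Y_+=\{s_1>0,\dots,s_7>0\}$ homeomorphically onto an open subset of $P$, and $\Pi\circ L=\Phi$ on $Y_+$;
- $L$ maps no point at which some $s_j$ vanishes into $P$.

We use the following known fact ([Me]; see also [We], lemma 2.2): *a surjective submersion with contractible fibers is a Serre fibration, and hence a weak homotopy equivalence.*

**Lemma 5.2.** *Let $q$ be a point of a corner chart at which all $s_j$ vanish. Assume that $p_0=\Phi(q)$ lies in $\Pi(P)$ and has no coordinate in $2\pi\mathbf Z$. Suppose $\psi$ is a smooth function on $\mathbf R^V$ without critical points, and $h=\psi\circ\Phi$ satisfies:*

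*(1) $dh=\sum_j\mu_j\,ds_j$ at $q$, with all $\mu_j>0$;*

*(2) $q$ is a non-degenerate critical point of the restriction of $h$ to $\{s_1=\dots=s_7=0\}$.*

*Then there are points $p$ arbitrarily close to $p_0$ for which $\Pi^{-1}(p)$ is non-empty and not contractible.*

**Proof.** Assume $\psi(p_0)=0$. Take local coordinates centered at $p_0$, one of which is $\psi$, and let $B$ be an open coordinate cube about $p_0$. By lemma 5.1, if $B$ is small then $\Pi^{-1}(B)\to B$ is a surjective submersion. Suppose all its fibers are contractible. Then for every $\eta\ge0$ the open set
$$P_\eta=\Pi^{-1}(B\cap\{\psi<\eta\})$$
is weakly contractible. Hence $H_*(P_\eta,P_0)=0$. We derive a contradiction.

By the Morse lemma there are coordinates $(y,w,s)\in\mathbf R^m\times\mathbf R^{m'}\times\mathbf R^7$ centered at $q$ with $h(y,w,0)=|w|^2-|y|^2$. Choose a small compact box $Q=\{|y|,|w|,|s_j|\le\kappa\}$ such that $\Phi(Q)\subset B$ and $\partial h/\partial s_j\ge\mu>0$ on $Q$. Take $0<\eta<\min(\kappa^2,\mu\kappa)$. Identify $Y_+$ with its image in $P$, and put
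$$Z=P_\eta\cap L\big(Q\cap\{y=0,\ s_j\ge0\text{ for all }j\}\big).$$

The set $Z$ is closed in $P_\eta$, being its intersection with a compact set. At points of $Z$ all $s_j$ are positive, and
$$0<|w|^2+\mu\sum_js_j\le h<\eta.$$
So $Z$ is disjoint from $P_0$. It lies in the open subset $Q'=\operatorname{int}Q\cap Y_+\cap\{h<\eta\}$ of $P_\eta$, where it is the zero set of $y$.

For small $t>0$, the disk $\Delta=\{|y|\le\kappa/2,\ w=0,\ s=(t,\dots,t)\}$ lies in $Q'$, and its boundary lies in $P_0$. Using excision and the projection to $y$, we obtain
$$H_m(\Delta,\partial\Delta)\to H_m(P_\eta,P_0)\to H_m(P_\eta,P_\eta-Z)\cong H_m(Q',Q'-Z)\to H_m(\mathbf R^m,\mathbf R^m-0).$$
The composition is an isomorphism of infinite cyclic groups. Hence $H_m(P_\eta,P_0)\ne0$, a contradiction. QED

### 5.3. *Metrics of small curvature*

We now build corner charts by perturbing the configuration of §4. For $\xi\in\mathbf R^3$, let $R(\xi)$ be the rotation about $\xi$ through the angle $|\xi|$. The map $R$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of the identity in $SO(3)$.

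Choose standard generators $\gamma_v$ of $\pi_1(\mathbf S^2-V)$, each going once positively around $v$, with the single relation $\gamma_O\prod_{v\ne O}\gamma_v=1$. Lift $T$ to an ideal triangulation of the universal cover. Each $\gamma_v$ generates the stabilizer of an ideal vertex $\tilde v$ over $v$. Suppose $x_v\in\mathbf S^2$ and $K_v\in\mathbf R$, for $v\in V$, satisfy
$$R(K_Ox_O)=\prod_{v\ne O}R(-K_vx_v).\tag{5.1}$$
Then $\gamma_v\mapsto R(-K_vx_v)$ is a representation, and $\tilde v\mapsto x_v$ extends equivariantly to all ideal vertices. Each triangle of $T$ thus receives a triple of points of $\mathbf S^2$, well defined up to rotation, and each edge receives a length. For $K=0$ these are the triples of the configuration $x$.

Let $x$ be close to the configuration of §4 and let $K$ be small. The triples of the 17 non-degenerate triangles remain positively oriented. If the other seven are also positively oriented, the lengths define a metric in $P$ with this developing map and holonomy. Its cone angle at $v$ is congruent to $-K_v$ mod $2\pi$. It is also close to $2\pi$, since angles are continuous functions of a triple whose sides lie in $(0,\pi)$. So the curvature of the metric is $K$.

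To parametrize solutions of (5.1), put $k^0_N=0$, $x_N=N=(0,0,1)$ and $z_N=1$. Let $Y$ be a small product neighborhood of $q^0=(x^0,k^0)$ in $X\times\mathbf R^{V-\{O\}}$. Its dimension is $23+13=36=|E|$. Fix a large constant $\Lambda$, and then a small $\epsilon\neq0$ of either sign. For $(x,k)\in Y$ set
$$K_v=\epsilon k_v\ \ (v\in W),\qquad K_N=\epsilon(\Lambda+k_N),\qquad K_O=\epsilon(\Lambda+g),\tag{5.2}$$
where the unit vector $x_O$ and the number $g=g(x,k)>-\Lambda$ are defined by
$$(\Lambda+g)\,x_O=\frac1\epsilon\,R^{-1}\Big(\prod_{v\ne O}R(-K_vx_v)\Big).$$
Then (5.1) holds. Let $\tilde s_j(x,k)$ be the determinant of the triple of $t_j$.

The right side of the last formula extends smoothly to $\epsilon=0$, where it equals $-(\Lambda x_N+\sum_{v\ne O}k_vx_v)$. Therefore, as first $\epsilon\to0$ and then $\Lambda\to\infty$,
$$x_O\to O,\qquad\tilde s_j\to s_j,\qquad g\to g^0=\sum_{v\ne O}k_vz_v(x)\qquad\text{in }C^2(Y).\tag{5.3}$$

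Let $L(x,k)$ be the vector of edge lengths and let $\Phi(x,k)=K$. A metric determines its curvature, and it determines its developing map up to a rotation. That rotation is fixed by the position of $N$ and the meridian of $A_1$. So $L$ is injective on $Y_+=\{\tilde s_j>0\text{ for all }j\}$. By invariance of domain it is an open embedding there. A triple with determinant zero is degenerate, so $L$ sends no zero of an $\tilde s_j$ into $P$. By (5.3) and proposition 4.1(a), the $d\tilde s_j$ are independent. Thus $(Y,\tilde s,L,\Phi)$ is a corner chart.

### 5.4. *A proof of theorem 1.3*

By (5.2) we may use $(k,g)$ as affine coordinates on $\mathbf R^V$. Then $\Phi(x,k)=(k,g(x,k))$. Write $z=(z_v)_{v\ne O}$ and $z^0=z(x^0)$. For $\lambda>0$ let
$$\psi(k,g)=g-\langle k,z^0\rangle+\lambda|k-k^0|^2 .$$
This function has no critical points.

We first check conditions (1) and (2) of lemma 5.2 for the limits in (5.3). Completing the square gives
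$$\psi(k,g^0)=U(x)-U(x^0)-\frac{|z-z^0|^2}{4\lambda}+\lambda\Big|k-k^0+\frac{z-z^0}{2\lambda}\Big|^2 .$$
Condition (1) at $q^0$ is proposition 4.1(b). Condition (2) is equivalent to the non-degeneracy of the form
$$H-\frac1{2\lambda}\sum_vdz_v^2\quad\text{on }T_{x^0}\Sigma .$$
By proposition 4.1(c), $T_{x^0}\Sigma$ is the direct sum of the kernel of $dz$ and its $H$-orthogonal complement. The two summands are orthogonal for this form too. The form is non-degenerate on the first, and for small $\lambda$ it is negative definite on the second. Fix such a $\lambda$.

Together with the independence of the $ds_j$, conditions (1) and (2) say that the Lagrange system $s=0$, $dh=\sum_j\mu_jds_j$ has a solution $(q^0,\mu)$ with $\mu>0$ and invertible Jacobian. This persists under $C^2$-small perturbations. So for large $\Lambda$ and all sufficiently small $\epsilon\ne0$, the corner chart of §5.3 has a point $q=(x^1,k^1)$, as close to $q^0$ as we wish, that satisfies (1) and (2).

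Next we check that $p_0=\Phi(q)$ lies in $\Pi(P)$. Since $H$ is indefinite, $U$ takes values both above and below $U(x^0)$ on $\Sigma$, arbitrarily near $x^0$. Push two such points slightly into the region where all $s_j>0$. By proposition 4.1(a), they can be joined there by a path staying near $x^0$. This path does not depend on $\Lambda$ or $\epsilon$. By (5.3), for $\Lambda$ large and $\epsilon$ small, its product with $\{k^1\}$ lies in $Y_+$, and $g$ takes values both above and below $g(q)$ on it. So $\Phi$ takes the value $p_0$ on $Y_+$.

By (5.2), all coordinates of $p_0$ have the sign of $\epsilon$. For $\epsilon$ small they are less than $\min(\delta,2\pi)$ in absolute value. Lemma 5.2 gives a point $p$ with the same properties whose fiber is non-empty and not contractible. By lemma 5.1, this fiber is a manifold of dimension $|E|-|V|=22$. QED

## §6. Applications and Some Open Problems

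### 6.1. *Curvature inequalities*

By theorem 1.1, the preimage in $M$ of any set $Z\subset\Pi(M)$ is homeomorphic to $Z\times\mathbf R^{|E|-|V|}$. Since $\Pi(M)$ is convex, we obtain the following.

**Corollary 6.1.** *The Euclidean or hyperbolic polyhedral metrics on $(S,T)$ whose curvature lies in a given convex subset of $\mathbf R^V$ form an empty or contractible space. In particular, this holds for the metrics of non-negative curvature and for those of non-positive curvature.*

### 6.2. *Polygons with prescribed angles*

Let $T$ triangulate a disk. Prescribe the angle $2\pi$ at the interior vertices and arbitrary angles at the boundary vertices. The resulting metrics are the immersions of the disk in $\mathbf E^2$ or $\mathbf H^2$ that have geodesic triangles and the given corner angles. By §1.4 we obtain the following.

**Corollary 6.2.** *Up to similarity in $\mathbf E^2$, or isometry in $\mathbf H^2$, the immersed triangulated polygons of type $T$ with given corner angles form the empty set or a manifold diffeomorphic to $\mathbf R^{|E|-|V|}$.*

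No convexity is assumed. By contrast, the triangulations of one fixed non-convex polygon can form a space with non-trivial homotopy groups [YL]. When the boundary is a triangle, its angles determine its shape, and we recover the theorem of [BCH] for a triangle.

### 6.3. *Questions*

(a) For which $T$ and $p$ is the star-shaped domain in theorem 1.2(b) convex?

(b) The proof of theorem 1.3 does not identify the homotopy type of the fiber. Are the spherical fibers with positive curvature always connected? Are their Betti numbers unbounded as $T$ varies?
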